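\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\M}{\mathbf{M}}

\title{Rounding Bi-point Solutions for $k$-Median Within a Factor of $9/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bi-point solution for $k$-median is a convex combination of two integral solutions whose average size is $k$. Gowda, Pensyl, Srinivasan and Trinh showed that it can be rounded to $k+O(1)$ facilities while losing a factor of $1.3064$. They also showed that their analysis cannot go below $1.2943$, and that no rounding can beat $\sqrt\phi\approx1.2720$, where $\phi$ is the golden ratio. We give a rounding algorithm with factor $9/7+\eps\approx1.2857$, which removes about three fifths of the remaining gap. The proof needs no computer assistance. We also show that $\sqrt\phi$ is the exact factor for a class of bi-point solutions that contains the lower-bound instances. The exact factor in general remains open.
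\end{abstract}

\section{Introduction}

In the metric $k$-median problem we are given clients $\mathcal C$, facilities $\mathcal F$ and a metric $d$. We must open a set $S$ of $k$ facilities so as to minimize $\sum_{j\in\mathcal C}d(j,S)$. Relaxing the size constraint with a Lagrange multiplier yields two solutions, one too small and one too large. We study how much is lost when they are merged into one solution of essentially the right size.

\subsection{Related Work}

Jain and Vazirani \cite{JV} introduced bi-point solutions and rounded them with a loss of $2$. Li and Svensson \cite{LS} lowered this \emph{bi-point rounding factor} to $\frac{1+\sqrt3}2+\eps$ by opening $O(1)$ extra facilities, and they showed that such extra facilities are harmless for approximating $k$-median. Byrka et al.\ \cite{BPRST} reached $1.3371$ and proved a lower bound of $1.207$.

The closest work to ours is that of Gowda, Pensyl, Srinivasan and Trinh \cite{GPST}. They obtained $1.3064$ by bounding a non-linear program with interval arithmetic, and they proved that no level of their hierarchy of programs certifies a factor below $1.2943$. They also constructed bi-point solutions on which every set of $k+o(k)$ facilities loses a factor of $\sqrt\phi-o(1)$. To our knowledge, $1.3064$ and $\sqrt\phi$ are still the best published bounds.

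Approximation algorithms for $k$-median itself have since moved away from bi-point rounding. Ratios of $2+\eps$ \cite{CGLSS,BGHLWW}, $1.9999$ \cite{B26} and $1.95$ \cite{Buhai} are known, and a recent preprint \cite{OAI} gives $1+2/e+\eps$, which matches the hardness bound of \cite{JMS}. These results do not improve the bi-point rounding factor, and ours does not improve the approximation ratio of $k$-median.

\subsection{Our Work}

\begin{definition}
A \emph{bi-point solution} consists of sets $F_1,F_2\subseteq\mathcal F$ with $|F_1|\le k\le|F_2|$ and reals $a,b\ge0$ with $a+b=1$ and $a|F_1|+b|F_2|=k$. Its cost is $D=aD_1+bD_2$, where $D_\ell$ is the connection cost of $F_\ell$.
\end{definition}

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ there is a randomized algorithm, running in expected polynomial time, that takes a bi-point solution and opens at most $k+O(\eps^{-8})$ facilities with expected cost at most $(\frac97+\eps)D$.
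\end{theorem}

The additive term is a constant, as in \cite{GPST}, though its dependence on $\eps$ is worse. The theorem says that the optimal cost, as a function of the number of facilities, is nearly convex.

\begin{corollary}
Let $OPT_k$ be the optimal cost with at most $k$ facilities. If $k=ak_1+bk_2$ is a convex combination, then $OPT_{k+O(\eps^{-8})}\le(\frac97+\eps)(a\,OPT_{k_1}+b\,OPT_{k_2})$.
\end{corollary}

We match the lower bound when every facility of $F_1$ has a well-separated counterpart in $F_2$.

\begin{theorem}\label{thm:golden}
Suppose that for every $i\in F_1$ there is a $v\in F_2$ such that $0<d(i,v)\le d(i,v')/\phi$ for all $v'\in F_2\setminus\{v\}$, and $d(i',v)>2d(i,v)$ for all $i'\in F_1\setminus\{i\}$. Then Theorem~\ref{thm:main} holds with $\sqrt\phi$ in place of $\frac97$. No smaller constant is possible for this class, even with $k+o(k)$ facilities.
\end{theorem}

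We run three algorithms and keep the best result. One adds facilities to $F_1$, one is a variant of star rounding, and one mostly removes facilities from $F_2$. Two ideas drive the improvement. First, a closed facility of $F_2$ may be backed up by an $F_1$-neighbor other than its nearest one. Either that neighbor is almost as close as the nearest one, or all clients that use distant neighbors already enjoy a cheap backup. Second, the facilities added by the first algorithm and those removed by the third are governed by the same numbers $r(v)$. Both size constraints then become one equation, which we solve by moving one threshold. This replaces the non-linear program.

Several ingredients come from earlier work. Stars centered in $F_1$, and opening heavily used centers outright, are from \cite{LS}. Classifying facilities by a ratio of distances and taking the best of several asymmetric algorithms are from \cite{BPRST,GPST}. Closing a facility when one of its few nearest neighbors opens resembles the nearest-unit rule of \cite{BGHLWW}.

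Section~\ref{sec:alg} proves Theorem~\ref{thm:main}, with some elementary inequalities deferred to Appendix~\ref{app}. Section~\ref{sec:golden} proves Theorem~\ref{thm:golden}, and Section~\ref{sec:disc} discusses what is left open.

\section{Bi-point Rounding Algorithm}\label{sec:alg}

\subsection{Preliminaries}

It suffices to prove a factor of $\frac97+O(\eps)$ for small $\eps$. Let $m=|F_2|-|F_1|$, so that $k=|F_1|+bm=|F_2|-am$. We make the following assumptions.
\begin{itemize}
\item $D_2\le D_1$ and $D>0$. Otherwise $F_1$ or $F_2$ is feasible and costs at most $D$.
\item $F_1$ and $F_2$ are disjoint and at positive distance. For this, duplicate the common facilities and add $\eps D/|\mathcal C|$ to the distance between any two distinct points.
\item $m$ and $|F_1|$ are at least a large constant times $\eps^{-8}$. If $m$ is smaller, open $F_2$. If $|F_1|$ is smaller, open $F_1$ and $\lceil b|F_2|\rceil$ random facilities of $F_2$. Both have expected cost at most $D$.
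\end{itemize}

For $v\in F_2$, list $F_1$ as $f_1(v),f_2(v),\dots$ by nondecreasing distance from $v$. We call $\sigma(v)=f_1(v)$ the \emph{center} of $v$, and we put $\tau(v)=d(v,f_1(v))$ and $\tau'(v)=d(v,f_2(v))$. Let $\beta(v)$ be a facility of $F_2\setminus\{v\}$ closest to $\sigma(v)$, and let $R(v)=d(\sigma(v),\beta(v))$. We omit the argument $v$ when it is clear.

\subsection{Star Rounding for Extreme Values of $a$}

We use one earlier result as a black box.

\begin{theorem}[{\cite{GPST}, refining \cite{LS}}]\label{thm:sr}
A randomized polynomial-time algorithm $\SR$ rounds any bi-point solution to $k+O(\frac1\eps\log\frac1\eps)$ facilities with expected cost at most $(1+\eps)(aD_1+b(1+2a)D_2)$.
\end{theorem}

\begin{lemma}\label{lem:extreme}
If $a\le\frac16$ or $a\ge0.59$, the better of $\SR$ and $F_1$ has expected cost at most $(1+\eps)\frac97D$.
\end{lemma}
\begin{proof}
If $ab\le\frac17$, then $aD_1+b(1+2a)D_2=D+2abD_2\le\frac97D$. Otherwise $a\ge0.59$, so $9a^2-7a+1\ge0$. Average $\SR$, with weight $\frac1{7ab}$, and $F_1$. Up to the factor $1+\eps$, the coefficients of $D_1$ and $D_2$ are $1-\frac1{7a}\le\frac97a$ and $\frac{1+2a}{7a}\le\frac97b$.
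\end{proof}

\subsection{Main Family of Algorithms}\label{sec:main}

Throughout this subsection $a\in[\frac16,\frac35]$, and we control only the expected number of open facilities.

\paragraph{Partition of the facilities.}
Call $v\in F_2$ \emph{private} if $\tau'>2\tau$. If $v$ is private and $\tau<R$, we call $v$ the \emph{partner} of $\sigma(v)$ and set $g(\sigma(v))=\tau/R$. A partner is the unique nearest $F_2$-facility of its center, so each $i\in F_1$ has at most one. If $i$ has none, set $g(i)=1$. By definition,
\begin{equation}\label{eq:partner}
d(i,v_i)\le g(i)\,d(i,v)\qquad\text{if $i$ has partner $v_i$ and $v\in F_2\setminus\{v_i\}$.}
\end{equation}
Call $v$ \emph{lone} if it is private and its center has no partner other than possibly $v$. Otherwise call $v$ \emph{ordinary}. Every partner is lone. A lone facility that is not a partner has $R\le\tau$, so
\begin{equation}\label{eq:lone}
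R(v)\le\tau(v)/g(\sigma(v))\qquad\text{for every lone $v$.}
\end{equation}

\paragraph{Parameters.}
Define
\[
T=\min\Big\{\frac{7a}4,\ \frac12,\ \frac{13}{10}-2a\Big\}\in\Big[\frac1{10},\frac12\Big],\qquad
\Lambda=\frac{\frac12+aT+a^2}{ab},\qquad p=\frac a2 .
\]
Our rounding factor will be $1+1/\Lambda$. For a \emph{threshold} $t\in[0,\frac32T]$, to be chosen later, let
\[
\Delta=T-\frac{2t}3,\qquad Z=\frac{t\Delta}{1-t},\qquad K=a+\Delta .
\]
Note that $Z=t(\Delta+Z)$. In the analysis the three algorithms receive the weights
\[
w_1=\frac{(1+t)K}b,\qquad w_3=\frac{2tK}a,\qquad w_2=\Lambda-w_1-w_3 .
\]
Thus $w_3p=tK$. We also abbreviate
\[
W=abw_2=\frac12+\frac{2at}3-(2-a)tK,\qquad B=(1-p)\,t\,(K+\Delta+aZ).
\]
All the numerical facts we need are in the next lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:par}
We have $\Lambda\ge\frac72$. Moreover, for an absolute constant $c_0>0$:
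\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item $W\ge b\Delta+tbZ+c_0$ and $W\ge t\Delta+tbZ\ge aZ$;
\item $W+B\le\frac12$;
\item $\Delta+Z\le\frac12$ and $b\Delta+2Z\le\frac12$;
\item $tK\ge(1+t)bZ$;
\item $W+(1-p)tK+2a\Delta+2Z\le1$;
\item the ratio $\bar r=(\Delta+Z)/K$ satisfies $\bar r\le1-p$ and $p\bar r\le(1-p)^2/4$.
\end{enumerate}
\end{lemma}

\subsubsection{Algorithm Definition}

For $i\in F_1$ define
\[
\gamma(i)=\max\{g(i),t\},\qquad \delta(i)=Z\Big(\frac1{\gamma(i)}-1\Big)\le\Delta,\qquad x_i=a-\frac{\delta(i)}{w_2}.
\]
By (P1) and (P2), $x_i\ge a(W-b\Delta)/W$ is at least an absolute positive constant.

A lone facility $v$ is \emph{tight} if $g(\sigma(v))<t$ and \emph{loose} if $g(\sigma(v))>t$. In case of equality either label may be chosen. A tight facility is always a partner, and its center has $\delta=\Delta$.

For an ordinary $v$, let $P_\ell=1-\prod_{h\le\ell}(1-x_{f_h(v)})$, with $P_0=0$. Choose an index $J=J(v)\ge1$ with $P_{J-1}\le a\le P_J$. Such an index exists and is $O(1)$, by the lower bound on the $x_i$. Put
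\[
y(v)=\frac{d(v,f_{\max\{J,2\}}(v))}{\tau(v)}-1,\qquad s(v)=\min\Big\{1,\frac{y(v)}t\Big\},
\]
where $s(v)=1$ if $t=0$. Finally, define $r(v)\in[0,\bar r]$ by
\[
K\,r(v)=\begin{cases}0&\text{if $v$ is tight,}\\ \Delta+Z&\text{if $v$ is loose,}\\ \Delta+(a+b\,s(v))Z&\text{if $v$ is ordinary.}\end{cases}
\]

\paragraph{Algorithm $\A_1$.} Open all of $F_1$. Open each $v\in F_2$ independently with probability $b\,r(v)$.

\paragraph{Algorithm $\A_2$.} Draw independent bits $X_i$ with mean $x_i$, and open $i\in F_1$ if and only if $X_i=1$. A lone $v$ is closed if and only if its center is open. For an ordinary $v$, look at the first open facility in the list $f_1(v),f_2(v),\dots$. If its index is less than $J$, close $v$. If its index is $J$, close $v$ with probability $(a-P_{J-1})/(P_J-P_{J-1})$. In all other cases open $v$. An ordinary facility is thus closed with probability exactly $a$.

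\paragraph{Algorithm $\A_3$.} Draw independent bits $X_i$ with mean $p$, and open $i\in F_1$ if and only if $X_i=1$. Independently \emph{mark} each lone facility with probability $\frac12$. A facility $v\in F_2$ is closed if its center is open or if it is \emph{dropped}, and is open otherwise. It is \emph{eligible} to be dropped if $X_{\sigma(v)}=0$ and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $v$ is ordinary, $\tau'\le(1+g(\sigma))\tau$, and $X_{f_2(v)}=1$.
\item $v$ is ordinary, $\tau'>(1+g(\sigma))\tau$, and the partner of $\sigma$ is unmarked.
\item $v$ is lone and marked, and $\beta(v)$ is either an open ordinary facility or an unmarked lone facility whose center is closed.
\end{enumerate}
Ordinary facilities are decided first. An eligible $v$ is dropped by an independent coin, biased so that $\Pr[v\text{ is dropped}]=p\,r(v)$.

\begin{claim}\label{cl:drop}
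$\A_3$ is well defined. Let $S$ be its output. If an ordinary $v$ is dropped, then $d(v,S)\le\min\{\tau',(1+g(\sigma))\tau\}$. If a lone $v$ is dropped, then $\beta(v)\in S$.
\end{claim}
\begin{proof}
In case (b) the partner exists, since otherwise $g(\sigma)=1$ and $v$ would be lone. An unmarked lone facility with a closed center is open. Together with \eqref{eq:partner}, this gives the statements about $S$.

It remains to check that $v$ is eligible with probability at least $p\bar r$, for which we use (P6). In cases (a) and (b) the probabilities are $p(1-p)$ and $(1-p)/2$. In case (c), the centers of $v$ and $\beta(v)$ are both closed with probability at least $(1-p)^2$. If $\beta(v)$ is lone, $v$ is therefore eligible with probability at least $(1-p)^2/4$. If $\beta(v)$ is ordinary, the probability is at least $(1-p)^2/2-p\bar r\ge(1-p)^2/4$.
\end{proof}

\subsubsection{Bounding the Number of Facilities}

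\begin{lemma}\label{lem:size}
In polynomial time we can choose $t$, the labels and the indices $J(v)$ so that $\sum_vr(v)\le m$ and every algorithm of positive weight opens at most $k+1$ facilities in expectation.
\end{lemma}
\begin{proof}
In $\A_2$, exactly one of a partner and its center is open. Every other facility of $F_1$ is open with probability $a$, and every other facility of $F_2$ with probability $b$. So the expected size is $k$ for every $t$. With $\Sigma=\sum_vr(v)$, the expected sizes of $\A_1$ and $\A_3$ are
\[
|F_1|+b\Sigma=k+b(\Sigma-m)\qquad\text{and}\qquad |F_2|-pm-p\Sigma=k+p(m-\Sigma).
\]

At $t=\frac32T$ we have $\Delta=Z=\Sigma=0$. Decrease $t$ continuously. While the labels and indices stay fixed, $\Sigma$ varies continuously. They need to change only at \emph{breakpoints}, where $t=g(i)$ for some $i$ or some $P_\ell$ crosses $a$. At a breakpoint both the old and the new choices are allowed. We switch one facility at a time, so $\Sigma$ jumps by at most $1$.

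Stop as soon as $\Sigma\ge m-1$. Then $m-1\le\Sigma\le m$, as required. If this never happens, stop at $t=0$, where $\Sigma\le m$ and $w_3=0$. The functions involved are piecewise rational in $t$, with bounded degree and polynomially many pieces. Hence there are polynomially many breakpoints and the sweep takes polynomial time.
\end{proof}

\subsubsection{Cost Analysis}

For an event $\mathcal E$, define its \emph{mass} $\M[\mathcal E]=\sum_{\ell=1}^3w_\ell\Pr_{\A_\ell}[\mathcal E]$. For a random variable, $\M[\cdot]$ denotes the corresponding weighted sum of expectations. The total mass is $\Lambda$.

Fix a client $j$. Let $i\in F_1$ and $v\in F_2$ be its nearest facilities in the two sets, at distances $d_1$ and $d_2$. Scale the metric so that $d_1+d_2=1$. Then $\tau(v)\le d(i,v)\le1$. For $\xi\in[0,1]$, define the \emph{detour} to be
\[
\min\big\{\,(\xi-1+d(v,S))^+,\ d(i,S)\,\big\}
\]
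if $i$ and $v$ are both closed, and $0$ otherwise. Let $\Psi(\xi)=\M[\text{detour}]$.

\begin{lemma}\label{lem:suff}
Suppose that $\M[i\text{ open}]\ge a(\Lambda+1)$, that $\M[v\text{ closed}]=a(\Lambda+1)-u$, and that
\begin{equation}\label{eq:goal}
\Psi(\xi)\le\frac\xi2+u(1-\xi)\qquad\text{for all }\xi\in[0,1].
\end{equation}
Then $\M[d(j,S)]\le(\Lambda+1)(ad_1+bd_2)$.
\end{lemma}
\begin{proof}
If $d_2\le d_1$, take $\xi=2d_2$, so that $d_1-d_2=1-\xi$. The client pays at most $d_2$ if $v$ is open, and at most $d_1$ plus the detour otherwise. Hence
\[
\M[d(j,S)]\le\Lambda d_2+(a(\Lambda+1)-u)(1-\xi)+\Psi(\xi)\le(\Lambda+1)\big(d_2+a(d_1-d_2)\big).
\]
If $d_1<d_2$, the client pays at most $d_1$ if $i$ is open, and at most $d_2$ plus the detour for $\xi=1$ otherwise. We have $\M[i\text{ closed}]\le b(\Lambda+1)-1$ and $\Psi(1)\le\frac12=d_1+\frac12(d_2-d_1)$. Hence $\M[d(j,S)]\le(\Lambda+1)\big(d_1+b(d_2-d_1)\big)$.
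\end{proof}

The weights were chosen so that $w_1+aw_2+pw_3=a(\Lambda+1)+\Delta$. It follows that
\[
\M[i\text{ open}]=a(\Lambda+1)+\Delta-\delta(i)\ge a(\Lambda+1).
\]
Let $\delta'=\delta(\sigma(v))$ if $v$ is lone, and $\delta'=0$ otherwise. Then
\[
\M[v\text{ closed}]=w_1(1-br(v))+(aw_2-\delta')+w_3p(1+r(v))=a(\Lambda+1)+\Delta-\delta'-Kr(v).
\]
So the number $u$ in Lemma~\ref{lem:suff} equals $0$ if $v$ is tight, $Z+\delta'$ if $v$ is loose, and $(a+bs)Z$ if $v$ is ordinary. It remains to prove \eqref{eq:goal}. Algorithm $\A_1$ causes no detour. The event that $v$ is dropped has mass $tKr(v)$, which is at most $Z$.

\begin{lemma}\label{lem:lonecost}
Inequality \eqref{eq:goal} holds if $v$ is lone.
\end{lemma}
\begin{proof}
Let $g=g(\sigma(v))$. If $v$ is loose, then $\delta'=Z(1/g-1)$.

Suppose first that $i=\sigma(v)$. A detour arises only if $v$ is dropped, so $\Psi=0$ if $v$ is tight. If $v$ is loose, Claim~\ref{cl:drop} and \eqref{eq:lone} bound the detour by $1/g$. Thus $\Psi(\xi)\le Z/g=u$. By (P3), $u\le Z+\Delta\le\frac12$, which gives \eqref{eq:goal}.

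Now let $i\ne\sigma(v)$. Then $\tau<\frac12$, because $v$ is private and $\tau'\le d(i,v)\le1$. The event that $\sigma(v)$ is open and $i$ is closed has mass
\[
(aw_2-\delta')\Big(b+\frac{\delta(i)}{w_2}\Big)+w_3p(1-p)\le W+a\Delta-b\delta'+(1-p)tK.
\]
On this event the detour is at most $(\xi-\frac12)^+\le\xi/2$. The only other source of a detour is that $v$ is dropped. Then $d(v,S)\le(1+1/g)/2$, and the detour is at most $\xi+(1/g-1)/2$. Altogether
\[
\Psi(\xi)\le\frac\xi2\big(W+a\Delta-b\delta'+(1-p)tK\big)+Z\xi+\frac{\delta'}2,
\]
where the last two terms are absent if $v$ is tight. This bound is affine in $\xi$. It is at most $u$ at $\xi=0$, and at most $\frac12$ at $\xi=1$ by (P5).
\end{proof}

\begin{lemma}\label{lem:ordcost}
Inequality \eqref{eq:goal} holds if $v$ is ordinary.
\end{lemma}
\begin{proof}
Write $\gamma=\gamma(i)$, $\delta=\delta(i)$ and $i=f_\ell(v)$. We will use that $\delta\gamma=Z(1-\gamma)$, that $y\ge st$, and that $aZ\le u\le Z$. Also $\min\{y,\gamma\}\le s\gamma$: this is clear if $s=1$, and otherwise $y=st\le s\gamma$. Let $\Psi_2$ and $\Psi_3$ be the contributions of $\A_2$ and $\A_3$ to $\Psi$.

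In $\A_2$, a closed $v$ has an open facility among $f_1(v),\dots,f_J(v)$. A closed $i$ with a partner has that partner open, at distance at most $\gamma$ by \eqref{eq:partner}. If $i$ has no partner, then $\gamma=1$ and $\delta=0$.

Next we bound $\Psi_3$ when $\ell\ge2$. The event that $\sigma(v)$ is open and $i$ is closed has mass $(1-p)tK$, and on it the detour is at most $(\xi-1+\tau)^+\le\tau\xi$. The event that $v$ is dropped is either independent of $X_i$ or forces $X_i=1$. On it $d(v,S)\le\tau'\le1$, so the detour is at most $\xi$. Therefore
\begin{equation}\label{eq:psi3}
\Psi_3\le(1-p)t(\tau K+\Delta+u)\,\xi=\Big(B+(1-p)t\big(bsZ-(1-\tau)K\big)\Big)\xi\qquad(\ell\ge2).
\end{equation}

\emph{Case 1: $\ell\ge\max\{J,2\}$.} Here $(1+y)\tau\le d(i,v)\le1$, so $1-\tau\ge\frac{st}{1+t}$. By (P4) and \eqref{eq:psi3}, $\Psi_3\le B\xi$. In $\A_2$, the event that $v$ is closed is increasing in $X_i$. So the event that both are closed has mass at most $aw_2(1-x_i)=W+a\delta$. On it $d(v,S)\le1$, and the detour is at most $\min\{\xi,\gamma\}$. Thus
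\[
\Psi(\xi)\le(W+a\delta)\min\{\xi,\gamma\}+B\xi.
\]
For $\xi\le\gamma$, (P2) shows that this bound is at most $\xi/2+aZ(1-\gamma)\le\xi/2+u(1-\xi)$. On $[\gamma,1]$ the bound is affine. At $\xi=1$ it equals $W\gamma+aZ(1-\gamma)+B$, which is at most $W+B\le\frac12$ by (P1) and (P2).

\medskip
In the remaining cases $\ell<J$ or $\ell=1$, and in $\A_2$ the event $X_i=1$ forces $v$ to be closed. (If $\ell=J=1$, then $a\le P_1=x_i\le a$, so the coin of $v$ has bias $1$.) Hence the event that both are closed has mass exactly $w_2(a-x_i)=\delta$. On it $d(v,S)\le(1+y)\tau\le1+y$. It follows that
\begin{equation}\label{eq:psi2}
\Psi_2\le\delta\min\{\gamma,\xi+s\gamma\}\le a\delta\gamma+b\delta(\xi+s\gamma)\le u(1-\gamma)+b\Delta\xi.
\end{equation}

\emph{Case 2: $2\le\ell<J$.} By \eqref{eq:psi3} and \eqref{eq:psi2},
\[
\Psi(\xi)\le\delta\min\{\gamma,\xi+s\gamma\}+(B+tbZ)\xi.
\]
For $\xi\le\gamma$, this bound is at most $u(1-\gamma)+(b\Delta+tbZ+B)\xi\le u(1-\xi)+\xi/2$, by (P1) and (P2). On $[\gamma,1]$ the bound is affine. Since $\delta\gamma\le Z(1-t)=t\Delta$, its value at $\xi=1$ is at most $t\Delta+tbZ+B\le W+B\le\frac12$.

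\emph{Case 3: $\ell=1$.} In $\A_3$ a detour arises only if $v$ is dropped. Since $\tau'\le(1+y)\tau$, Claim~\ref{cl:drop} bounds it by $\xi+\min\{y,\gamma\}\le\xi+s\gamma$. Using \eqref{eq:psi2} and $sZ\le u$, we get
\[
\Psi(\xi)\le u(1-\gamma)+b\Delta\xi+Z\xi+Zs\gamma\le u+(b\Delta+Z)\xi.
\]
By (P3), $b\Delta+Z\le\frac12-Z\le\frac12-u$, which gives \eqref{eq:goal}.
\end{proof}

Summing Lemma~\ref{lem:suff} over all clients and dividing by $\Lambda$, we obtain
\begin{equation}\label{eq:avg}
\sum_{\ell=1}^3\frac{w_\ell}\Lambda\,\mathbf E[\text{cost of }\A_\ell]\le\Big(1+\frac1\Lambda\Big)D\le\frac97D.
\end{equation}

\subsection{From Expected Size to Actual Size}

We keep the assumption $a\in[\frac16,\frac35]$. Call $v\in F_2$ \emph{crowded} if another facility of $F_2$ lies within distance $11\tau(v)$ of it. Let $n^*$ be the number of facilities of $F_2$ that are not tight.

\begin{lemma}\label{lem:crowd}
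If at least $m/\eps$ facilities are crowded, we can open at most $k$ facilities with expected cost $(1+O(\eps))D$. Otherwise $n^*=O(m/\eps)$ for the choices of Lemma~\ref{lem:size}.
\end{lemma}
\begin{proof}
Let $N$ be the number of crowded facilities, and let each point to another facility of $F_2$ within distance $11\tau$. A graph of out-degree at most one is $3$-colorable, so we can find $N/3$ crowded facilities none of which points to another. If $N\ge m/\eps$, remove $m$ of these from $F_2$ uniformly at random. This leaves $|F_1|\le k$ facilities. Each client loses its nearest facility with probability at most $3\eps$, and then pays at most $11(d_1+d_2)$ more. The expected cost is at most $D_2+33\eps(D_1+D_2)=(1+O(\eps))D$.

Now let $N<m/\eps$. If $n_0$ facilities of $F_1$ have no partner, then $n_0+m$ facilities of $F_2$ are not partners. Let $v$ be one of the latter that is not crowded. Then $R>\tau$, so $v$ is not private, that is, $\tau'\le2\tau$. Hence $v$ is the unique nearest $F_2$-facility of both $f_1(v)$ and $f_2(v)$, and neither of them has a partner. There are thus at most $n_0/2$ such $v$. So $n_0+m\le N+n_0/2$, and $n_0+m\le2N$.

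It remains to count the loose partners. If $t>T$, they have $g>\frac1{10}$ and are crowded. If $t\le T$, then $\Delta\ge\frac1{30}$, so each has $r(v)\ge\frac1{19}$, and there are at most $19m$ of them.
\end{proof}

\begin{lemma}\label{lem:conc}
Suppose that $n^*=O(m/\eps)$. Each algorithm of positive weight can be modified so that it opens at most $k+O(\eps m)$ facilities with probability at least $1-\eps$, while \eqref{eq:avg} still holds.
\end{lemma}
\begin{proof}
A facility $v\in F_2$ that is not tight \emph{consults} its $O(1)$ nearest facilities of $F_1$ whose bits appear in its rule. In cases (b) and (c) of $\A_3$ it also consults one facility of $F_2$, namely the partner of $\sigma(v)$ or $\beta(v)$. Let $H$ be the set of facilities consulted by more than $\eps^{-2}$ others. Then $|H|=O(\eps^2n^*)=O(\eps m)$. We make three changes.
\begin{itemize}
\item All of $H$ is added to the solution at the end.
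\item If $i\in H\cap F_1$, every facility that consults $i$, except the partner of $i$, uses its own independent copy of $X_i$.
\item If the $F_2$-facility consulted by $v$ lies in $H$, the condition on that facility is waived. The coin of $v$ is adjusted to keep $\Pr[v\text{ is dropped}]=p\,r(v)$.
\end{itemize}

The lower bounds on eligibility in Claim~\ref{cl:drop} are unaffected. So, before $H$ is added, every facility is open with the same probability as before. All our bounds on $d(v,S)$ and $d(i,S)$ remain true, because a facility that is consulted through a copy, or whose condition is waived, is in fact open. (In case (b) with $\sigma(v)\in H$, the center itself is the backup.) A client with $i\in H$ has no detour. For any other client, $v$ sees the true bit $X_i$, and the computations in Lemmas~\ref{lem:lonecost} and~\ref{lem:ordcost} are unchanged. Hence \eqref{eq:avg} holds.

Consider the size before $H$ is added. A tight facility and its center always contribute exactly $1$. There are at most $2n^*$ other facilities. The state of each depends on $O(1)$ independent bits, marks and coins, and each of these affects $O(\eps^{-4})$ states. So the variance of the size is $O(\eps^{-4}n^*)=O(\eps^{-5}m)$. By Chebyshev's inequality, the size exceeds its mean by $\eps m$ with probability $O(\eps^{-7}/m)\le\eps$.
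\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:extreme} and~\ref{lem:crowd}, we may assume that $\frac16<a<0.59$ and that fewer than $m/\eps$ facilities are crowded. Replace $a$ by $a+c\eps\le\frac35$ and $b$ by $b-c\eps$, for a sufficiently large constant $c$. This lowers $k$ by $c\eps m$ and raises $D$ by a factor of at most $1+O(\eps)$. (Nothing above requires $k$ to be an integer.)

By Lemmas~\ref{lem:size}, \ref{lem:crowd} and~\ref{lem:conc}, each algorithm of positive weight now respects the original budget $k$ with probability at least $1-\eps$. Repeat each one until it does. This multiplies its expected cost by at most $1/(1-\eps)$. By \eqref{eq:avg}, the cheapest of the outputs has expected cost at most $(\frac97+O(\eps))D$.
\end{proof}

\section{Matching the Golden Barrier}\label{sec:golden}

\begin{proof}[Proof of Theorem~\ref{thm:golden}]
In the lower-bound family of \cite{GPST}, each $i\in F_1$ has a pendant $F_2$-facility at distance $2/\phi$. All other $F_2$-facilities are at distance at least $2$ from $i$, and all other $F_1$-facilities are at distance $4+2/\phi$ from the pendant. So that family satisfies the hypothesis, which gives the lower bound.

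For the upper bound, the hypothesis says that every $i\in F_1$ has a partner and $g(i)\le1/\phi$. The distances between $F_1$ and $F_2$ are already positive, so we do not perturb them. If $a\le\frac18$, use $\SR$. If $a\ge1/\sqrt\phi-O(\eps)$, use $F_1$.

Otherwise, open each $i\in F_1$ independently with probability $a\sqrt\phi$. Close a partner if and only if its center is open. Close any other $v\in F_2$ with probability $1/\sqrt\phi$ if its center is open, and never otherwise. The expected size is $|F_1|+bm=k$.

Give this single algorithm the weight $\Lambda=1/(\sqrt\phi-1)=\phi+\phi^{3/2}<3.7$. Lemma~\ref{lem:suff} applies with $u=0$ for partners and $u=a$ for the other facilities, once we verify \eqref{eq:goal}. There is no detour if $i=\sigma(v)$, so let $i\ne\sigma(v)$.

If $v$ is a partner, the event that $i$ and $v$ are both closed has mass at most $\Lambda/4<1$, and the detour is at most $\xi/2$. This gives \eqref{eq:goal}.

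If $v$ is not a partner, that event has mass $L=a\Lambda-a^2(\Lambda+1)$, and the detour is at most $\min\{\xi,1/\phi\}$. It suffices to check \eqref{eq:goal} at $\xi=1$ and $\xi=1/\phi$. At $\xi=1$ we have $L/\phi\le\Lambda/(4\phi^{3/2})<\frac12$. At $\xi=1/\phi$ we need $L\le\frac12+a/\phi$, that is,
\[
(\Lambda+1)a^2-(\Lambda-1/\phi)\,a+\tfrac12\ge0.
\]
The discriminant vanishes, since $(\Lambda-1/\phi)^2=(1+\phi^{3/2})^2=2(\Lambda+1)$. So the expected cost is at most $(1+1/\Lambda)D=\sqrt\phi\,D$.

Finally, treat all partners as tight, so that $n^*=m$. The proof of Lemma~\ref{lem:conc} and the shift of $a$ apply without change.
\end{proof}

\section{Discussion}\label{sec:disc}

The bi-point rounding factor with $k+O(1)$ facilities lies between $\sqrt\phi\approx1.2720$ and $9/7\approx1.2857$. We expect the lower end to be the truth, but we have proved this only for the class in Theorem~\ref{thm:golden}.

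One visible loss in our argument is the factor $1-p$ in $B$. Algorithm $\A_3$ opens part of $F_1$ in order to supply backups. This is wasteful on the instances of \cite{GPST}, where a vanishing fraction of $F_1$ would suffice. A facility with many nearly equidistant neighbors can tolerate a small $p$, while one with few such neighbors could instead profit from negative correlation with them. We were unable to balance these two effects for all neighborhood sizes at once.

\appendix
\section{Proof of Lemma~\ref{lem:par}}\label{app}

We have $T=\frac{7a}4$ on $[\frac16,\frac27]$, $T=\frac12$ on $[\frac27,\frac25]$, and $T=\frac{13}{10}-2a$ on $[\frac25,\frac35]$. In particular $t\le\frac34$ and $aT\le\frac15$. Put $\bar\Delta=\frac12-\frac{2t}3$. Then $\Delta\le2T\bar\Delta\le\bar\Delta$. Moreover $\bar\Delta t/(1-t)\le\frac16$, as this is equivalent to $(2t-1)^2\ge0$. Hence
\begin{equation}\label{eq:Z}
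Z\le\frac T3\le\min\Big\{\frac16,\frac{7a}{12}\Big\}.
\end{equation}

\paragraph{The bound $\Lambda\ge\frac72$.}
This is equivalent to $T+\frac{9a}2+\frac1{2a}\ge\frac72$. For the three expressions for $T$, it follows from the AM--GM inequalities
\[
\frac{25a}4+\frac1{2a}\ge\frac5{\sqrt2}>\frac72,\qquad \frac{9a}2+\frac1{2a}\ge3,\qquad \frac{5a}2+\frac1{2a}\ge\sqrt5>\frac{11}5.
\]

\paragraph{(P1).}
Let
\[
G=W-b\Delta-\frac{tb}6=\frac12+\frac{2at}3-(2-a)t(a+\Delta)-(1-a)\Big(\Delta+\frac t6\Big).
\]
By \eqref{eq:Z}, $W-b\Delta-tbZ\ge G$. The expression for $G$ is decreasing in $\Delta$, so
\[
G\ge\bar G(a,t):=\frac a2-\Big(\frac12+\frac{4a}3-a^2\Big)t+\frac23(2-a)t^2.
\]
Put $z=\frac43a(2-a)$. The discriminant of $\bar G$ in $t$ is $(\frac12+\frac z2-\frac{a^2}3)^2-z$. It is negative exactly when $(1-\sqrt z)^2<\frac23a^2$. For $a\in[\frac27,\frac35]$ we have $z\in[0.65,1.12]$, so $(1-\sqrt z)^2<0.04<\frac23a^2$. Thus $G>0$ in this range.

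For $a\le\frac27$ we have $\partial G/\partial a=\Delta+t(\frac56+2a+\Delta-2)\le\frac12$ and $\partial G/\partial\Delta\le-\frac57$. So for fixed $t$, $G$ decreases in $a$ along $\Delta=\frac{7a}4-\frac{2t}3$, and $G\ge\bar G(\frac27,t)>0$. Compactness gives the constant $c_0$.

If $t\le b$, the inequality $W\ge t\Delta+tbZ$ follows at once. If $t>b$, then $1-a<\frac32(\frac{13}{10}-2a)$, so $a<\frac12<t$. In this region $\partial\bar G/\partial t\ge\frac56-2a+a^2>0$. Therefore
\[
G\ge\bar G(a,\tfrac12)=\frac1{12}-\frac a3+\frac{a^2}2\ge\frac1{36}>\frac1{96}\ge(t-\tfrac12)\bar\Delta\ge(t-b)\Delta,
\]
which gives the same inequality. Lastly, $t\Delta+tbZ=(1-at)Z\ge aZ$, because $a+at\le\frac35+\frac3{10}$.

\paragraph{(P2).}
Expanding gives $W+B=\frac12+at\big(\frac23-(1-p)(1-Z)\big)$. For $a\le\frac25$ we have $(1-p)(1-Z)\ge\frac45\cdot\frac56=\frac23$. For $a\ge\frac25$ we have $(1-p)(1-Z)\ge(\frac{27}{40}+\frac T4)(1-\frac T3)$. The right side is concave in $T$ and is at least $\frac23$ at $T=\frac1{10}$ and at $T=\frac12$.

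\paragraph{(P3).}
First, $\Delta+Z\le\bar\Delta/(1-t)\le\frac12$. Next, $2bT\le\frac57<\frac34$, so
\[
b\Delta+2Z\le\bar\Delta\Big(\frac34+\frac{2t}{1-t}\Big)=\frac{(3-4t)(3+5t)}{24(1-t)}\le\frac12.
\]
The last step is equivalent to $20t^2-15t+3\ge0$, and this quadratic has negative discriminant.

\paragraph{(P4).}
By \eqref{eq:Z} and $b\le\frac56$, we have $2bZ\le a$. Hence $(1+t)bZ=tb(\Delta+2Z)\le t(\Delta+a)=tK$.

\paragraph{(P5).}
Since $1-p\ge0.7$,
\[
W+(1-p)tK=\frac12+\frac{2at}3-(1-p)t(a+\Delta)\le\frac12-0.7\,t\Delta.
\]
Also $Z=t\Delta+tZ\le t\Delta+\frac t6$. Furthermore $a\Delta\le\frac15-\frac{4t}{15}$: use $\Delta\le\bar\Delta$ if $a\le\frac25$, and $aT\le\frac15$ otherwise. So the left side of (P5) is at most
\[
\frac12+\frac25-\frac t5+1.3\,t\bar\Delta=0.9+0.45\,t-\frac{13}{15}t^2<0.96.
\]

\paragraph{(P6).}
As $\frac T3\le a$ and $\Delta\le T$, we have $\bar r\le\frac{\Delta+T/3}{\Delta+a}\le\frac{4T}{3(a+T)}$. For $a\le\frac27$ this equals $\frac{28}{33}<\frac67\le1-p$. For $a\ge\frac27$ it is at most $\frac4{3(2a+1)}\le1-\frac a2$, because $(2a+1)(2-a)\ge\frac{132}{49}>\frac83$. Finally,
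\[
p\bar r\le\frac23\cdot\frac{aT}{a+T}\le\frac{a+T}6\le\frac{\frac{13}{10}-a}6\le\frac{(1-a/2)^2}4.
\]
The last step is equivalent to $\frac{a^2}4-\frac a3+\frac2{15}\ge0$, and this quadratic has negative discriminant. \qed

\end{document}
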